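# Scattering for the three-dimensional Klein–Gordon–Schrödinger system without symmetry or localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove small data global well-posedness and scattering for the Klein–Gordon–Schrödinger system on $\mathbb R^3$ in unweighted Sobolev spaces, with no radial symmetry or angular regularity. The result covers the whole range of Pecher's local theory. This range contains the energy space and reaches $H^{-1/4+}\times H^{-1/2+}\times H^{-3/2+}$.

## 1. Introduction

We study
$$
i\partial_tu+\Delta u=nu,\qquad(\partial_t^2-\Delta+1)n=\pm|u|^2\qquad\text{on }\mathbb R^{1+3},\tag{1}
$$
with $n$ real and $(u,n,\partial_tn)(0)\in\mathcal H^{s,r}:=H^s\times H^r\times H^{r-1}$.

**Previous results.** Pecher [P1] proved local well-posedness for
$$
s>-\tfrac14,\qquad r>-\tfrac12,\qquad r<2s+\tfrac32,\qquad r-2<s<r+1.\tag{2}
$$
He also showed that the flow map is not $C^2$ if any of the first three inequalities is strictly reversed. Mass conservation gives global solutions in part of this range [CHT, P2], but no asymptotics.

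Small data scattering was known in three settings:

- in weak $L^p$ spaces, by Banquet, Ferreira and Villamizar-Roa [BFV];
- for spatially weighted data in $H^{4000}$, by You [Y];
- for **radial** data in $\mathcal H^{s,r}$, by Borges and Chan [BC], who state the range $s\ge0$, $s-\frac12<r<s+2$.

For the quadratic Schrödinger equation with nonlinearity $c_1u^2+c_2\bar u^2$, Bejenaru, Borges and Chan [BBC] recently proved nonradial small data scattering in $\dot H^{-1/2}(\mathbb R^3)$ using trilinear restriction estimates. To my knowledge, scattering for (1) for all small data was not known in any space $\mathcal H^{s,r}$.

**Theorem 1.** *Let $(s,r)$ satisfy (2), and let $\varsigma_0\ge3$. There is $\varepsilon_0>0$ such that all data of norm at most $\varepsilon_0$ in $\mathcal H^{s,r}$ generate a global solution $(u,n,\partial_tn)\in C_b(\mathbb R;\mathcal H^{s,r})$ of (1), with the following properties.*

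1. *There are solutions $(u^\pm,n^\pm)$ of the free equations such that*
$$\|(u-u^\pm,\,n-n^\pm,\,\partial_tn-\partial_tn^\pm)(t)\|_{\mathcal H^{s,r}}\to0\qquad(t\to\pm\infty).$$
2. *The solution is Lipschitz in the data, uniformly in time. It is unique in a small ball of the space constructed in Section 3.*
3. *If the data also lie in $\mathcal H^{s+\varsigma,r+\varsigma}$ with $0\le\varsigma\le\varsigma_0$, with any norm there, then the solution is bounded and scatters in that space.*

By 2 and 3, rough solutions are uniform limits of regular solutions.

**What is new.** The main improvement is the removal of radial symmetry. The regions $s<0$ and $r\le s-\frac12$ of (2) are new even for radial data. Boundary cases of (2) are not treated.

The range stated in [BC] also contains the pairs $0\le s<\frac12$, $2s+\frac32\le r<s+2$, which I do not claim. Those with $r>2s+\frac32$ cannot be reached by a contraction argument, even for radial data. To see this, take $u_0=\lambda^{3/2-s}\varphi(\lambda x)$, with $\varphi\neq0$ a radial Schwartz function with frequencies in an annulus. By scaling, the quadratic Picard term of $(n,\partial_tn)$ at time $\lambda^{-2}$ has norm $\gtrsim\lambda^{r-2s-3/2}$.

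**Method.** For a Klein–Gordon frequency $\eta$ and a Schrödinger frequency $\xi$, put $k=\xi+\eta$ and
$$
\Omega(\eta,\xi)=|k|^2-|\xi|^2-\langle\eta\rangle=2\xi\cdot\eta+|\eta|^2-\langle\eta\rangle=2k\cdot\eta-|\eta|^2-\langle\eta\rangle .
$$
The velocities $\eta/\langle\eta\rangle$, $2\xi$, $2k$ are collinear when $\xi\parallel\eta$, so trilinear transversality fails there. The first two coincide on a sphere of space-time resonances [Y].

We prove one quadrilinear estimate for the retarded Schrödinger propagator (Proposition 3), and build the corresponding dual seminorm into the solution space. At angle $\Theta$ from collinearity, time separations up to $\Theta^{-2}$ are controlled by a one-dimensional singular integral. Longer separations decay by the smoothing of a planar Radon transform.

## 2. Spaces and the two main estimates

Write $\hat\xi=\xi/|\xi|$, and let $P_D$ be the sharp spatial Fourier projection to a Borel set $D$. Put $A_1=\{|\xi|\le\frac12\}$, $A_\lambda=\{\lambda/4<|\xi|\le\lambda/2\}$ for dyadic $\lambda\ge2$, and $P_\lambda=P_{A_\lambda}$.

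Each space-time function $a$ is assigned a phase $\phi$, either $|\xi|^2$ (Schrödinger type) or $\langle\xi\rangle$ (Klein–Gordon type). Its profile is $a^\sharp(t)=e^{it\phi(-i\nabla)}a(t)$. A free wave has constant profile. The letter $N$ denotes Klein–Gordon type, and $u,h$ denote Schrödinger type. Put $\Lambda(N,u,h)=\int Nu\bar h\,dx\,dt$.

For $p\ge2$ and right-continuous profiles, let
$$
\|a\|_{V^p}^p=\sup_{t_0<\dots<t_n}\Big(\|a^\sharp(t_0)\|_2^p+\sum_i\|a^\sharp(t_i)-a^\sharp(t_{i-1})\|_2^p\Big).
$$
Minkowski's inequality gives
$$
\|P_{D\cup D'}a\|_{V^p}^2\le\|P_Da\|_{V^p}^2+\|P_{D'}a\|_{V^p}^2.\tag{3}
$$
Taking the supremum over finite disjoint families of sets, define
$$
\|a\|_Y^2=\sup\sum_n\|P_{D_n}a\|_{V^p}^2,\qquad\|u\|_Z=\|P_1u\|_Y+\|(1-P_1)u\|_{V^p}.
$$
The norm $Y$ is a continuous analogue of one in [HTT]. By (3), $D\mapsto\|P_Da\|_Y^2$ is finitely additive.

A *$K$-step wave* is a sum $\sum_{i\le K}1_{J_i}(t)a^i$, where the $J_i$ are disjoint intervals and the $a^i$ are free waves of $L^2$ norm at most one. We use the Koch–Tataru decomposition [HHK, Proposition 2.5]: if $\|a\|_{V^p}\le1$, then
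$$
a=C\sum_{n\ge0}2^{-n}a_n,\qquad a_n\text{ an }O(2^{np})\text{-step wave}.\tag{4}
$$
Frequency supports can be preserved. Hence a multilinear bound $\prod_jK_j^\beta$ for $K_j$-step waves implies the bound in $V^p$ whenever $\beta<1/p$.

**Blocks.** For each $\lambda$ we partition $\mathbb R^3_\eta\times A_\lambda$ into product sets $D\times D'$, called blocks of level $\lambda$.

(i) The set $|\eta|\le1/(8\lambda)$ gives one block. There $|\Omega|\ge\frac12$.

(ii) Each dyadic shell in $|\eta|>8\lambda$ gives one block. There $|\Omega|\gtrsim|\eta|^2$.

(iii) Cut each remaining dyadic shell $|\eta|\sim\mu_0$ into $O(1)$ cells of diameter at most $c\mu_0$. Cut $A_\lambda$ into $O(1)$ cells of diameter at most $c\lambda$. Each product of cells is a block, on which $\Omega$ varies by $O(c\lambda\mu_0)$.

A block is *resonant* if it is of type (iii) and $|\Omega|\le c\lambda\mu_0$ somewhere on it. If $c$ is small, the formulas for $\Omega$ show that throughout a resonant block
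$$
\lambda^{-1}\lesssim|\eta|\lesssim\lambda,\qquad\langle\xi\rangle\sim\lambda,\qquad|k|\ge0.9\langle\xi\rangle,\qquad\hat k\cdot\hat\eta\ge-\tfrac14.\tag{5}
$$

In the next two propositions, $\varepsilon>0$ is arbitrary and $p>2$ is sufficiently close to $2$, depending only on $\varepsilon$.

**Proposition 2.** *Let $D\times D'$ be a nonresonant block of level $\lambda$. Put $H=\max(\lambda,\nu)$ and $L=\min(\lambda,\nu)$. If one factor has compact time support, then*
$$
|\Lambda(P_DN,P_{D'}u,P_\nu h)|\lesssim H^{-1+\varepsilon}L^{1/2}\|N\|_{V^p}\|u\|_{V^p}\|h\|_{V^p}.
$$

A *source of level $\lambda$* is a product $F=P_DN\cdot P_{D'}u$, where $D\times D'$ is a resonant block of level $\lambda$ and $\|N\|_Y,\|u\|_Z\le1$. Define
$$
Q(F,F')=\iint_{t'<t}\big\langle e^{i(t-t')\Delta}F'(t'),F(t)\big\rangle_{L^2}\,dt'\,dt .
$$

**Proposition 3.** *Let $F,F'$ be sources of levels $\lambda,\lambda'$, and let $I_1,\dots,I_K$ be disjoint bounded intervals. For every $\gamma>0$,*
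$$
\sum_{i\le K}|Q(1_{I_i}F,1_{I_i}F')|\lesssim_\gamma\lambda^{-1+2\varepsilon}K^\gamma .
$$

By (5), the left side vanishes unless $\lambda\sim\lambda'$.

## 3. Proof of Theorem 1

The symmetry $(u,n)(t)\mapsto(\bar u,n)(-t)$ reduces us to $t\ge0$. In this section all functions are extended by zero to $t<0$. With $N=n+i\langle\nabla\rangle^{-1}\partial_tn$, the system becomes
$$
u=e^{it\Delta}u_0-\tfrac i2\mathcal I(Nu+\bar Nu),\qquad N=e^{-it\langle\nabla\rangle}N_0\pm i\mathcal J\langle\nabla\rangle^{-1}|u|^2.\tag{6}
$$
Here $\mathcal I$ and $\mathcal J$ are the Duhamel integrals from time $0$ for the two flows.

For a source $F$ we have $\|\int_Ie^{-it\Delta}F\,dt\|_2^2=2\operatorname{Re}Q(1_IF,1_IF)$. By Proposition 3, the $K$-th largest increment of $(\mathcal IF)^\sharp$ along any partition is $O(\lambda^{-1/2+\varepsilon}K^{(\gamma-1)/2})$. Choose $\gamma<1-2/p$. Since $P_1F=0$ by (5), we get
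$$
\|\mathcal IF\|_Z\lesssim\lambda^{-1/2+\varepsilon}.\tag{7}
$$
If $F$ has compact time support, the same bound holds for the adjoint $\mathcal I^*F(t)=1_{t\ge0}\int_t^\infty e^{i(t-t')\Delta}F(t')\,dt'$.

Let $[u]_\lambda=\lambda^{1/2-\varepsilon}\sup|\int F\bar u|$, the supremum being over sources of level $\lambda$ with compact time support. Our spaces consist of functions continuous on $[0,\infty)$ into $H^s$, respectively $H^r$, with norms
$$
\|u\|_{S^s}^2=\sum_\lambda\lambda^{2s}\big(\|P_\lambda u\|_Z^2+[u]_\lambda^2\big),\qquad\|N\|_{W^r}^2=\sum_\mu\mu^{2r}\|P_\mu N\|_Y^2 .
$$
These norms dominate the uniform Sobolev norms and are lower semicontinuous under uniform convergence. The spaces are therefore complete. We have three linear estimates.

(a) Free waves are bounded in $S^s$ and $W^r$ by their data. This follows from (7).

(b) A source of level $\lambda$ satisfies $\|\mathcal IF\|_{S^s}\lesssim\lambda^{s-1/2+\varepsilon}$. This follows from (7) and Proposition 3 with $K=1$.

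(c) If $G=P_\nu G\in L^\infty_tL^2_x$, then, with test functions of compact time support,
$$
\|\mathcal IG\|_{S^s}\lesssim\nu^s\sup_{\|h\|_Z\le1}\Big|\int G\bar h\Big|,\qquad\|\mathcal JG\|_{W^r}\lesssim\nu^r\sup_{\|N\|_Y\le1}\Big|\int G\bar N\Big|.
$$

To prove (c), dualize the finite sums in the definition of $Y$. The resulting test function $a$ has profile $\sum_{n,i}1_{J_{n,i}}f_{n,i}$. Here $f_{n,i}=P_{D_n}f_{n,i}$, the intervals are disjoint for each $n$, and $\sum\|f_{n,i}\|_2^2\le1$ because $p'\le2$. By (3), $\|P_Da\|_{V^p}^2\lesssim\sum\|P_Df_{n,i}\|_2^2$ for every $D$. Thus $\|a\|_Y\lesssim1$. The $V^p$ norm is the case of a single set. For the seminorms, only $\lambda\sim\nu$ matters, and we use $\int F\,\overline{\mathcal IG}=\int\mathcal I^*F\,\bar G$.

Now expand the products $Nu$, $\bar Nh$ and $h\bar u$ as the sums over all blocks of
$$
P_DN\cdot P_{D'}u,\qquad P_{D'}(\overline{P_DN}\,h),\qquad P_D(h\,\overline{P_{D'}u}).
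$$
For rough functions these series define the products. By (c), each term is governed by a form $\Lambda(P_D\,\cdot,P_{D'}\,\cdot,\cdot)$. For nonresonant blocks use Proposition 2. For resonant blocks use (b) for the first product, and the definition of $[h]_\lambda$ for the other two.

Each $A_\mu\times A_\lambda$ contains $O(\log2\lambda)$ blocks. So the Duhamel series converge absolutely, and
$$
\begin{aligned}
\|\mathcal I(Nu)\|_{S^s}+\|\mathcal I(\bar Nu)\|_{S^s}&\lesssim\|N\|_{W^r}\|u\|_{S^s},\\
\|\mathcal J\langle\nabla\rangle^{-1}(h\bar u)\|_{W^r}&\lesssim\|h\|_{S^s}\|u\|_{S^s},
\end{aligned}\tag{8}
$$
provided that
$$
\sum H^{-1+2\varepsilon}L^{1/2}\Big(\mu^{-r}(H/L)^{|s|}+\mu^{r-1}(HL)^{-s}\Big)<\infty .
$$
The sum runs over dyadic numbers $\ge1$ with $\mu\lesssim L\sim H$ or $L\ll H\sim\mu$. In these two regions the summands are, respectively,
$$
H^{-\frac12+2\varepsilon}\big(\mu^{-r}+\mu^{r-1}H^{-2s}\big),\qquad H^{|s|-r-1+2\varepsilon}L^{\frac12-|s|}+H^{r-s-2+2\varepsilon}L^{\frac12-s}.
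$$
Under (2), both are bounded by a negative power of $H$ when $\varepsilon$ is small. This proves (8).

The contraction principle now solves (6), with Lipschitz dependence. An output frequency is bounded by a constant times the larger input frequency. Hence (8) also holds with $\varsigma$ extra derivatives on the output and on one input at a time, summed over the two choices. Applying this to the Picard iterates gives persistence of regularity. For $\varsigma=3$ the products are classical, and $n=\operatorname{Re}N$ solves (1). The identity $\partial_tn=\langle\nabla\rangle\operatorname{Im}N$ passes to rough limits.

Each dyadic piece of the two profiles has finite $p$-variation, so it has a limit as $t\to\infty$. Dominated convergence in the dyadic sums gives scattering. ∎

## 4. Proof of Proposition 2

Consider $K_j$-step waves with compact time support. On the block we have $|\Omega|\gtrsim M$, and one of the three frequencies is $O(\ell)$, where
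$$
(M,\ell)=(1,\lambda^{-1}),\quad(\nu^2,\lambda),\quad(\lambda\mu_0,\min(\mu_0,\nu))
$$
in cases (i), (ii), (iii). In case (iii), either $\nu\sim\lambda$ or $\nu\ll\lambda\sim\mu_0$. Thus, whenever the form is nonzero, $M\gtrsim1$ and $(\ell/M)^{1/2}\lesssim H^{-1}L^{1/2}$.

Write $a=a^{lo}+a^{hi}$, where $a^{lo}$ is obtained by smoothly restricting the profile to time frequencies $\ll M$. Then $a^{lo}$ is an average of step waves with the same constituents $a^i$, and
$$\|a^{hi}\|_{L^2_{t,x}}\lesssim M^{-1/2}\Big(\sum_i\|a^i(0)\|_2^2\Big)^{1/2}.$$
The term with three low factors vanishes.

In each other term, decompose the two remaining frequencies into cubes of side $\ell$. Each cube interacts with $O(1)$ others. Put a high factor in $L^2_{t,x}$. Of the other two, put a Schrödinger factor in $L^2_tL^6_x$, by the endpoint Strichartz estimate [KT]. Put the last in $L^\infty_tL^3_x$, at the Bernstein cost $\ell^{1/2}$. Cauchy–Schwarz over the cubes gives the bound $H^{-1}L^{1/2}\prod K_j^{1/2}$.

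Alternatively, use $\|a^{hi}\|_{L^4_tL^2_x}\lesssim K^{1/4}$ and put the other two factors in $L^{8/3}_tL^4_x$. Both flows map $H^{5/8}$ into that space. This gives $H^C\prod K_j^{3/8}$. A geometric mean with small weight on the second bound, followed by (4), proves the proposition. ∎

## 5. Estimates at one angle and one time scale

From now on, $A\lessapprox B$ means $A\lesssim\lambda^CB$ with an absolute exponent $C$. Multiplicative constants may depend on auxiliary exponents and cutoffs, but never on $\lambda,\Theta,R,K$.

Let $0<\Theta\le1$. A *configuration* consists of compact sets $D_1,\dots,D_4$ and an axis through the origin, which we rotate to $\mathbb Re_1$. We require the following for all $(\eta,\xi,\eta',\xi')\in D_1\times\dots\times D_4$:

- (G1) All four vectors lie within $O(\lambda\Theta)$ of the axis.
- (G2) Both $(\eta,\xi)$ and $(\eta',\xi')$ satisfy (5).
- (G3) $|\eta\wedge\xi|+|\eta\wedge\eta'|\gtrsim\lambda^{-2}\Theta$.

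The proofs in this section use (5) only with $0.8$ and $-\frac12$ in place of $0.9$ and $-\frac14$. They therefore also apply to the $c\lambda^{-3}\Theta$-neighbourhoods of the $D_j$.

Call the configuration *narrow* if $\Theta\le c\lambda^{-2}$. Then both pairs satisfy
$$
\eta_1k_1>0,\qquad|\eta_1|\gtrsim\lambda^{-1},\qquad|k_1|\ge0.7.\tag{9}
$$

### 5.1. Elementary bounds

If $G$ has Hessian $\ge\kappa I$ on a compact convex planar set, then on that set
$$
\int\delta(G)\le2\pi/\kappa.\tag{10}
$$
Indeed, $\partial_\rho G\ge\kappa\rho$ in polar coordinates about the minimum point.

Fix $\eta$ and $\xi'$. As a function of $k$, $\Omega(\eta,k-\eta)$ is affine with gradient $2\eta$, while $\Omega(k-\xi',\xi')$ has Hessian $\ge I$. Hence, for all $y,y'$,
$$
\int\delta\big(\Omega(\eta,k-\eta)-y\big)\,\delta\big(\Omega(k-\xi',\xi')-y'\big)\,dk\le\pi/|\eta|.\tag{11}
$$
We combine this with Cauchy–Schwarz, as in the convolution estimates of [BHT, KS].

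Write $x_\perp=(x_2,x_3)$. A free wave of either type with frequencies $O(\lambda)$ satisfies
$$
\|a\|_{L^4_{t,x_\perp}L^2_{x_1}}\lessapprox\|a(0)\|_2.\tag{12}
$$
By Plancherel and Minkowski it suffices to fix the first frequency coordinate. Then square the wave, and use Plancherel, Cauchy–Schwarz and (10) with $\kappa\sim\lambda^{-3}$.

**Lemma 4.** *Let $a,a'$ be free waves of norm one. Suppose that the $j$-th components of their group velocities always differ by at least $V$. Put $\mathsf H(y)=\int|a(t,x+y)a'(t,x)|^2\,dx\,dt$. Then the integral of $\mathsf H$ in the two variables other than $y_j$ is $O(V^{-1})$, uniformly in $y_j$.*

*If the frequencies of $a$ lie within $w$ of the axis, any integration in $y_2$ or $y_3$ may be replaced by evaluation at a point, at the cost of a factor $O(w)$.*

*Proof.* Use Plancherel in $x$ and fix the total frequency $\zeta$. Replace the variable $\xi_j$ by $\phi(\xi)+\phi'(\zeta-\xi)$, where $\phi,\phi'$ are the two phases. This map has derivative at least $V$ in modulus, and it is at most two-to-one by convexity. Now use Plancherel in $t$ and in the integrated variables. Use Cauchy–Schwarz in the frequencies dual to the evaluated variables. ∎

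### 5.2. Three multilinear estimates

Let $R\ge1$ and $T=R\Theta^{-2}$. Define $\|v\|_{X^b}=\|v^\sharp(T\,\cdot)\|_{H^b(\mathbb R;L^2)}$, so that $\|v\|_{L^2_{t,x}}=T^{1/2}\|v\|_{X^0}$.

Let $b^+>\frac12$ be arbitrary. Every $v\in X^{b^+}$ is a superposition $\int e^{it\tau}a_\tau\,d\tau$ of modulated free waves, with $\int\|a_\tau(0)\|_2\,d\tau\lesssim\|v\|_{X^{b^+}}$. Estimates in $X^{b^+}$ thus reduce to estimates for modulated free waves, uniform in the modulations.

For $\psi\in C_c^\infty(\mathbb R)$, let $Q^\psi$ be $Q$ with the factor $\psi((t-t')/T)$ inserted. Put
$$m(y)=\int_0^\infty\psi(t/T)e^{-ity}\,dt,\qquad\text{so that}\qquad|m(y)|\lesssim\min(T,|y|^{-1}).$$
Below, $v_j$ has frequencies in $D_j$. It is of Klein–Gordon type for $j=1,3$ and of Schrödinger type for $j=2,4$.

**Lemma 5.** *We have*
$$
|Q^\psi(v_1v_2,v_3v_4)|\lessapprox R^2\|v_1\|_{X^0}\|v_2\|_{X^0}\|v_3\|_{X^{b^+}}\|v_4\|_{X^{b^+}}.
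$$
*The same holds with the norms on the two pairs exchanged.*

*Proof.* We have $\|v_1v_2\|_{L^1_{t,x}}\le T\|v_1\|_{X^0}\|v_2\|_{X^0}$. So it suffices to bound the truncated Duhamel integral of $v_3v_4$ in $L^\infty_{t,x}$. For modulated free waves, the required bound follows from
$$
\Big|\iint m(\Omega(\eta,\xi)+c_1)f(\eta)g(\xi)\,d\eta\,d\xi\Big|\lessapprox R\Theta^2\|f\|_2\|g\|_2,\tag{13}
$$
uniformly in $c_1\in\mathbb R$, for $f,g$ supported in $D_3,D_4$. If the configuration is not narrow, (13) follows from $|m|\lesssim T$.

In the narrow case fix $\eta_\perp$ and $\xi_\perp$. Write $\Omega+c_1=2\eta_1(\xi_1-\xi^*(\eta_1))$. Differentiating the equation for $\xi^*$ gives
$$
2\eta_1\,\partial_{\eta_1}\xi^*=-2(\xi^*+\eta_1)+\eta_1/\langle\eta\rangle .
$$
Where $|\xi^*+\eta_1|<0.6$, (9) gives $|\xi_1-\xi^*|\ge0.1$, so the kernel is $O(\lambda)$.

Elsewhere $|\partial_{\eta_1}\xi^*|\gtrsim\lambda^{-1}$. The map $\xi^*$ is at most two-to-one, because $\Omega$ is strictly convex in $\eta_1$. The $\xi_1$-integral is a constant times $|\eta_1|^{-1}$ times a smooth average of $\Pi_\pm g$ at $\xi^*$, where $\Pi_\pm$ are the Riesz projections. It is therefore dominated by $\lambda$ times the Hardy–Littlewood maximal function of $\Pi_\pm g$ at $\xi^*$.

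Thus the one-dimensional form has norm $\lessapprox1$ on $L^2\times L^2$. Cauchy–Schwarz in $\eta_\perp$ and $\xi_\perp$ costs $(\lambda\Theta)^2$, which proves (13). Using the adjoint propagator gives the exchanged bound. ∎

**Lemma 6.** *Let $\lambda\ge\lambda_0$, a large constant. For each $\kappa>0$ there is $b<\frac12$ such that*
$$
|\Lambda(v_1,v_2,h)|\lesssim\lambda^{-1/2}(\lambda R)^\kappa\|v_1\|_{X^b}\|v_2\|_{X^b}\|h\|_{X^b}.
$$
*The same holds for $v_3,v_4$.*

*Proof.* We first obtain the constant $\lambda^{-1/2}$ on $(X^{b^+})^3$. This requires
$$
\iint|f_1(\eta)f_2(\xi)f_0(\xi+\eta)|\,\delta(\Omega+c_1)\,d\eta\,d\xi\lesssim\lambda^{-1/2}\prod_j\|f_j\|_2.
$$
On $|\eta|\ge c\lambda$, apply Cauchy–Schwarz in $k$, then Cauchy–Schwarz between $f_1$ and $f_2$, and use (11).

On $|\eta|\le c\lambda$, we may restrict $f_2$ and $f_0$ to a common ball of radius $O(c\lambda)$, at distance $\sim\lambda$ from the origin. The same argument, with $\eta$ as the outer variable, reduces the claim to
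$$
\int_{|\eta|\le c\lambda}\delta\big((k+\xi)\cdot\eta-\langle\eta\rangle+c_1\big)\,\delta\big(|\eta|^2-(k-\xi)\cdot\eta\big)\,d\eta\lesssim\lambda^{-1},
$$
for fixed independent $k,\xi$ in this ball. Here we took the half-sum and half-difference of the two constraints.

The first delta contributes $O(\lambda^{-1})$. It defines a graph over $(k+\xi)^\perp$ whose first and second derivatives are $O(\lambda^{-1})$. If this graph meets the domain, its height over the disc of radius $c\lambda$ is $O(c\lambda)$. On that disc the second constraint has Hessian $\ge(2-O(c))I$, so (10) applies.

Next, the form is $\lessapprox R$ with any one factor in $X^0$ and the other two in $X^{b^+}$. Outside the narrow case this follows from Bernstein's inequality.

In the narrow case we may restrict $h$ to $D_1+D_2$. The velocity components $\eta_1/\langle\eta\rangle$, $2\xi_1$, $2k_1$ are pairwise $\gtrsim\lambda^{-1}$ apart, by (9) and $|\xi_1|\sim\lambda$. Cut the supports into $\lessapprox1$ slabs in the first coordinate. Lemma 4 then bounds the product of any two normalized factors in $L^2_{t,x}$ by $\lessapprox\Theta$. The third factor costs $T^{1/2}$, and $\Theta T^{1/2}=R^{1/2}$.

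Interpolation gives the constant $(\lambda R)^C$ on $(X^{2b^+/3})^3$. Interpolate this, with small weight, with the first bound, and take $b^+$ close to $\frac12$. ∎

The next lemma provides the decay in time.

**Lemma 7.** *If $\operatorname{supp}\psi\subset[\frac12,2]$, then*
$$|Q^\psi(v_1v_2,v_3v_4)|\lessapprox R^{-1/72}\prod_j\|v_j\|_{X^{b^+}}.$$

*Proof.* Write $\Omega'=\Omega(\eta',\xi')$. We must bound
$$
\int_{\eta+\xi=\eta'+\xi'}m(\Omega+c_1)\,\delta(\Omega-\Omega'+c_2)\,f_1(\eta)f_2(\xi)f_3(\eta')f_4(\xi')\tag{14}
$$
uniformly in $c_1,c_2$, for $f_j$ of norm one supported in $D_j$.

Apply Cauchy–Schwarz to $f_1f_4$ and $f_2f_3$, and use (11) in each factor. This bounds (14), even with absolute values inside, by $C\lambda\|m\|_1\lesssim\lambda$. We may therefore assume that $\kappa:=R^{-1/36}$ is smaller than a large fixed negative power of $2\lambda$.

*Step 1: two negligible regions.* Consider first $|\eta\wedge\eta'|<\kappa\Theta$. In the planar integral behind (11), the vector $k=\eta'+\xi'$ is then confined to a disc of radius $\lessapprox\kappa\Theta$. The gradient of $\Omega'$ in that plane is the projection of $2k-\eta'/\langle\eta'\rangle$ to $\eta^\perp$. If the disc meets the support, (G3) shows that a fixed component of this gradient is $\gtrapprox\Theta$ on the whole disc. So (11) improves to $\lessapprox\kappa$, and this region contributes $\lessapprox\kappa^{1/2}$.

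Call $(\eta,\eta')\in D_1\times D_3$ *active* if $|\eta\wedge\eta'|\ge\kappa\Theta$ and there is a *witness* $\xi\in D_2$ with
$$\xi'\in D_4,\qquad\Omega-\Omega'+c_2=0,\qquad|\Omega+c_1|\le\Theta^2.$$
The remaining inactive pairs only involve $m(y)$ for $|y|>\Theta^2$. That tail has $L^1$ norm $O(R^{-1})$. So we need only consider active pairs.

*Step 2: a Radon transform.* Fix $\zeta=\eta'-\eta$. Then (14) pairs $f_1(\eta)f_3(\eta+\zeta)$ with $\mathcal K_\zeta f$, where $f(\xi)=f_2(\xi)f_4(\xi-\zeta)$ and
$$
\mathcal K_\zeta f(\eta)=1_{\rm active}\int m(\Omega+c_1)\,\delta(\Omega-\Omega'+c_2)f(\xi)\,d\xi .
$$
By Cauchy–Schwarz in $\zeta$, it suffices to prove $\|\mathcal K_\zeta\|_{2\to2}^2\lessapprox\kappa$.

Write $\eta=\rho e+z\hat\zeta$, where $\rho>0$ and $e\perp\zeta$ is a unit vector. Put $E=\langle\eta\rangle$ and $E'=\langle\eta+\zeta\rangle$. The delta function fixes
$$
\xi\cdot\hat\zeta=w:=\frac{|\zeta|^2+E'-E+c_2}{2|\zeta|}.
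$$
Here $\partial_zw>0$, and $\partial_zw\gtrsim\lambda^{-3}$ on the support. We use $(\rho,e,w)$ as coordinates for $\eta$.

For fixed $w$, the number $\alpha=(E'-E)/|\zeta|$ is constant, and $1-\alpha^2\gtrapprox1$. Squaring $E'=E+\alpha|\zeta|$ gives $z=\alpha E+\beta$ with $\beta$ constant. Hence
$$
\begin{gathered}
\rho^2=E^2-1-(\alpha E+\beta)^2,\\
E_\rho=\frac{\rho}{E-\alpha z},\qquad E_{\rho\rho}=\frac{1-\alpha^2+(z-\alpha E)^2}{(E-\alpha z)^3},
\end{gathered}\tag{15}
$$
where $(2E)^{-1}\le E-\alpha z\le2E$. Moreover,
$$
\Omega+c_1=2\rho\,e\cdot\xi+g,\qquad g=E^2+(2w\alpha-1)E+\text{const}.\tag{16}
$$

Let $\tilde f$ be the Fourier transform of $f$ in the variables orthogonal to $\zeta$. At active points,
$$
\mathcal K_\zeta f=\frac1{4|\zeta|\rho}\int\psi\Big(\frac y{2\rho T}\Big)e^{-iyg/(2\rho)}\tilde f(ye,w)\,dy .
$$
Fix $e$, $w$ and a dyadic range $\rho\in[\rho_0,2\rho_0]$. The $TT^*$ kernel of the $y$-integral is
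$$O\Big(\rho_0T\big\langle\rho_0T\,\big(g(\rho)/\rho-g(\tilde\rho)/\tilde\rho\big)\big\rangle^{-2}\Big).$$
By Schur's test, the squared norm of this integral operator is $\lesssim\rho_0T\sup_{a\in\mathbb R}|\mathcal S_a|$, where
$$
\mathcal S_a=\{\rho\in[\rho_0,2\rho_0]\text{ active}:\ |g-a\rho|\le T^{-1}\}.
$$
Only $y\sim\rho_0T$ occurs, so the factor $\rho_0T$ supplies the polar measure $y\,dy\,de$. Integrating in $e,w$, summing in $\rho_0$ and using Plancherel, we see that it suffices to prove
$$
|\mathcal S_a|\lessapprox\kappa|\zeta|^2\rho_0.\tag{17}
$$
Since $|\eta\wedge\eta'|=|\zeta|\rho$, we may assume $|\zeta|\rho_0\gtrsim\kappa\Theta$.

*Step 3: proof of (17).*

**Case 1: $\Theta\ge\kappa^3$.** By (15) and (16), $g^2-a^2\rho^2$ is a monic quartic in $E$. At active points $|g|\lessapprox1$, so the quartic is $\lessapprox T^{-1}$ in modulus on $\mathcal S_a$. Thus $E$, and hence $\rho^2$, lies in a set of measure $\lessapprox T^{-1/4}\le\kappa^9$. This gives $|\mathcal S_a|\lessapprox\kappa^9/\rho_0$. Since $|\zeta|^2\rho_0^2\gtrsim\kappa^8$, (17) follows.

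In the other two cases the configuration is narrow. At an active point, $\eta_1,\eta_1',k_1$ then have the same sign, which we take to be positive.

**Case 2: $\Theta<\kappa^3$ and $|\zeta|\ge\kappa^2$.** Now $\hat\zeta=\pm e_1+O(\lambda\kappa)$. Also $\alpha=\hat\zeta\cdot(\eta+\eta')/(E+E')$. At an active point with witness $\xi$ we get
$$w\alpha=\xi_1\bar v+O(\lambda^2\kappa),\qquad\bar v=\frac{\eta_1+\eta_1'}{E+E'}\in[0,1].$$
Therefore
$$
\begin{aligned}
g_E&=2(E-\eta_1\bar v)+2k_1\bar v-1+O(\lambda^2\kappa)\\
&\ge2\sqrt{1-\bar v^2}+1.4\,\bar v-1-O(\lambda^2\kappa)\ge\tfrac13 .
\end{aligned}
$$
Since $g_E$ increases with $\rho$, this holds on the convex hull of $\mathcal S_a$. There $g_{\rho\rho}=2E_\rho^2+g_EE_{\rho\rho}\gtrapprox1$, by (15). Hence $|\mathcal S_a|\lessapprox T^{-1/2}=\kappa^{18}\Theta$. Since $|\zeta|^2\rho_0\gtrsim\kappa^3\Theta$, (17) follows.

**Case 3: $\Theta<\kappa^3$ and $|\zeta|<\kappa^2$.** Active points now satisfy $\Theta\le\kappa\rho$. At a point of $\mathcal S_a$, differentiate (16) in $\rho$, keeping the witness fixed:
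$$
g_\rho+2e\cdot\xi=(2k-\eta/E)\cdot\partial_\rho\eta .
$$
We have $2k-\eta/E=(2|k|-|\eta|/E)\hat\eta+O(\lambda^3\Theta)$, and the coefficient is at least $0.6$. By (15), $|\partial_\rho\eta|\lessapprox1$ and $\hat\eta\cdot\partial_\rho\eta\ge E_\rho\gtrapprox\rho$. So the right side is $\gtrapprox\rho$.

The witness condition and the definition of $\mathcal S_a$ give $|a+2e\cdot\xi|\le2\Theta^2/\rho\le2\kappa^2\rho$. Hence $g_\rho-a\gtrapprox\rho_0$ on $\mathcal S_a$. The function $g-a\rho$ takes each value $y$ at most four times, because $(g-y)^2-a^2\rho^2$ is a monic quartic in $E$. Thus
$$|\mathcal S_a|\lessapprox(T\rho_0)^{-1}=\kappa^{36}\Theta^2/\rho_0,$$
which implies (17). ∎

## 6. The global estimate at one angle

Fix disjoint bounded intervals $I_1,\dots,I_K$, and write
$$
\Sigma(a_1,\dots,a_4)=\sum_i|Q(1_{I_i}a_1a_2,1_{I_i}a_3a_4)|.
$$
Define $\Sigma^\psi$ in the same way from $Q^\psi$.

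**Proposition 8.** *Given $\varepsilon>0$, there are $p_1\in(2,3)$ and $\theta>0$ with the following property. Let the $a_j$ have frequencies in a configuration. Suppose that one of them has frequencies within $O(\sigma\lambda\Theta)$ of the axis, where $0<\sigma\le1$. Then for every $\gamma>0$,*
$$
\Sigma(a_1,\dots,a_4)\lesssim\lambda^{-1+2\varepsilon}K^\gamma\sigma^{4\theta}\prod_j\|a_j\|_{V^{p_1}}.
$$

*Proof.* We may assume $\gamma\le\frac13$. Throughout, $R\ge C\lambda^2$.

*Step 1: sharp time cutoffs.* For $0<b<\frac12$, indicators of intervals are uniformly bounded multipliers on $H^b$. For disjoint intervals we also have
$$
\Big\|\sum_i1_{I_i}v^i\Big\|_{X^b}^2\lesssim\sum_i\|v^i\|_{X^b}^2,\qquad\sum_{|I_i|\ge T/2}\|1_{I_i}v\|_{X^b}^2\lesssim\|v\|_{X^b}^2.\tag{18}
$$
For the first bound, note that at most two summands are nonzero at each point of the Gagliardo double integral. For the second, insert smooth cutoffs at scale $T$ with bounded overlap.

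Given $\kappa>0$, we claim that for $b<\frac12$ close enough to $\frac12$,
$$
\begin{aligned}
\Sigma^\psi&\lessapprox R^2K^\gamma\prod_{j=1,2}\|v_j\|_{X^0}^{1-\gamma}\|v_j\|_{X^b}^{\gamma}\prod_{j=3,4}\|v_j\|_{X^b},\\
\Sigma^\psi&\lesssim\lambda^{-1}(\lambda R)^{2\kappa}\prod_j\|v_j\|_{X^b}\qquad(\lambda\ge\lambda_0),\\
\Sigma^\psi&\lessapprox R^{-1/100}\prod_j\|v_j\|_{X^b}\qquad(\operatorname{supp}\psi\subset[\tfrac12,2]).
\end{aligned}\tag{19}
$$
The first bound also holds with the pairs exchanged.

For the first bound, interpolate the two versions of Lemma 5 with $b^+=(1+\gamma)b$. This gives an estimate on $(X^{\gamma b})^2\times(X^b)^2$. Then use $\|1_Iv\|_{X^{\gamma b}}\lesssim\|1_Iv\|_{X^0}^{1-\gamma}\|v\|_{X^b}^\gamma$ and Hölder's inequality in $i$.

For the second, put $B(t)=Te^{-iTt\Delta}(v_1v_2)(Tt)$, and define $B'$ likewise from $v_3v_4$. Lemma 6 bounds both in $H^{-b}$. The Fourier transform of $1_{t>0}\psi$ is $O(\langle\tau\rangle^{-1})$, so $|Q^\psi|\lesssim\|B\|_{H^{-b}}\|B'\|_{H^{-b}}$. Apply this on each $I_i$, and sum using the dual of the first bound in (18).

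For the third, Lemma 5 gives the constant $\lessapprox R^2$ on $(X^{1/3})^4$. Interpolate this, with weight $10^{-3}$, with Lemma 7. Only intervals with $|I_i|\ge T/2$ contribute, so (18) sums the result.

*Step 2: localization to boxes.* Let $a_j$ be $K_j$-step waves. Put
$$\ell_1=\lambda T,\qquad\ell_2=\ell_3=\lambda\Theta T,\qquad z=(t/T,x_1/\ell_1,x_2/\ell_2,x_3/\ell_3).$$
Choose a real Schwartz function $\chi$ on $\mathbb R^4$ with Fourier support in the unit ball and $\|\chi\|_2=1$. Poisson summation gives $\sum_{q\in\mathbb Z^4}\chi_q^2=1$, where $\chi_q=\chi(z-q)$.

Expand $a_1a_2=\sum_q(\chi_qa_1)(\chi_qa_2)$, and expand $a_3a_4$ likewise with index $q'$. Frequency supports grow by $O(\Theta/(\lambda R))$, so (19) applies to these pieces.

The kernel $\mathcal E$ of $e^{it\Delta}$ satisfies $x_j\mathcal E=-2it\partial_j\mathcal E$. Hence, for $j=1,2,3$,
$$
\begin{aligned}
(q_j-q_j')Q^\psi(G,G')={}&Q^\psi\big(G,(z_j-q_j')G'\big)-Q^\psi\big((z_j-q_j)G,G'\big)\\
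&-2iQ^{t\psi}\big(G,\tfrac T{\ell_j}\partial_jG'\big).
\end{aligned}
$$
For $j=0$ the last term is replaced by $Q^{t\psi}(G,G')$. All these operations commute with time cutoffs. The multipliers $T\partial_j/\ell_j$ are bounded on our frequency supports, and their commutators with $z_j$ are bounded constants.

Iterating five times gains the factor $\langle q-q'\rangle^{-5}$ in (19). The cost is that $\chi_q$ is replaced by $\chi_q^\beta=(z-q)^\beta\chi_q$ with $|\beta|\le5$, and likewise for $q'$.

*Step 3: local masses.* For a step wave $a$ with constituents $a^i$, put
$$M(a,q)=T^{-1}\int\langle z-q\rangle^{-10}|a|^2\,dx\,dt,\qquad M^*(a,q)=\sum_iM(a^i,q).$$
By (G1), the profile of $\chi_q^\beta a^i$ has time frequencies $O(1/T)$. With (18) this gives
$$
\|\chi_q^\beta a\|_{X^0}^2\lesssim M(a,q),\qquad\|\chi_q^\beta a\|_{X^b}^2\lesssim M^*(a,q).
$$
Sum first in $q_1$, apply Cauchy–Schwarz in $(t,x_\perp)$, and use (12). Since $\ell_2\ell_3/T=\lambda^2R$, we obtain
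$$
\sum_qM(a_j,q)^2\lessapprox RK_j,\qquad\sum_qM^*(a_j,q)^2\lessapprox RK_j^2.\tag{20}
$$

Suppose that the $l$-th velocity components of $a_i$ and $a_j$ differ by at least $V$. Then, uniformly in $n\in\mathbb Z^4$,
$$
\sum_qM^*(a_i,q)M^*(a_j,q+n)\lesssim\frac{\ell_l}{TV}K_iK_j.\tag{21}
$$
To see this, translate the second wave so that $n=0$. Summing the two weights in $q$ gives $O(\prod_{\iota=0}^3\langle z_\iota-z_\iota'\rangle^{-2})$. Then apply Lemma 4 to each pair of constituents, for each fixed time difference.

If either wave has frequencies within $O(\sigma\lambda\Theta)$ of the axis, use the second part of Lemma 4 in a transverse direction other than $l$. This gives (21) with the additional factor $\ell_2\sigma\lambda\Theta=\sigma\lambda^2R$.

*Step 4: splitting into two transversal pairs.* Use the norm $|y|_\Theta=|y_1|+|y_\perp|/\Theta$. On the tube in (G1), both velocity maps are bi-Lipschitz in this norm, with constants $\lessapprox1$.

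Suppose that $\eta+\xi=\eta'+\xi'$ and that three of the four velocities are within $\varrho$ of each other. Two of these three have the same type, so
$$|\eta-\eta'|_\Theta=|\xi-\xi'|_\Theta\lessapprox\varrho.$$
It follows that $|2\xi-\eta/\langle\eta\rangle|_\Theta\lessapprox\varrho$ as well. Since $|\eta\wedge y|\lessapprox\Theta|y|_\Theta$, condition (G3) forces $\varrho\gtrapprox1$.

So each velocity is close to at most one other, and the four can be split into two separated pairs. Cut the $D_j$ into $\lessapprox1$ cells of sufficiently small $|\cdot|_\Theta$-diameter. Each contributing quadruple of cells then splits into two pairs to which (21) applies with $\ell_l/(TV)\lessapprox1$.

If $\lambda\ge\lambda_0$, there is also a lossless choice. Split $D_2$ and $D_4$ according to their largest coordinate. Then (21) applies to the pairs $(1,2)$ and $(3,4)$ with $V\sim\lambda$, so $\ell_l/(TV)\lesssim1$.

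*Step 5: conclusion.* Summing (19) over $q,q'$ gives four bounds:
$$
\begin{aligned}
&\text{(A)}\quad\Sigma^\psi\lesssim(\lambda R)^CK^\gamma\textstyle\prod_jK_j^{5/12},\\
&\text{(B)}\quad\Sigma^\psi\lesssim(\lambda R)^CK^\gamma\sigma^{1/2}\textstyle\prod_jK_j^{1/2},\\
&\text{(C)}\quad\Sigma^\psi\lesssim\lambda^{-1}(\lambda R)^{2\kappa}\textstyle\prod_jK_j^{1/2}\qquad(\lambda\ge\lambda_0),\\
&\text{(D)}\quad\Sigma^\psi\lesssim\lambda^CR^{-1/100}\textstyle\prod_jK_j^{1/2}\qquad(\operatorname{supp}\psi\subset[\tfrac12,2]).
\end{aligned}
$$
For (A), the first line of (19), Hölder's inequality and (20) give the factor $(K_1K_2)^{1/3}(K_3K_4)^{1/2}$. Take the geometric mean with the exchanged bound. For (B), (C) and (D), use the three lines of (19) in order, with Cauchy–Schwarz, Step 4 and (21).

Let $R_0=(2\lambda)^{C_*}$, with $C_*$ so large that the constant in (D) is $\lesssim\lambda^{-1}R^{-1/200}$ for $R\ge R_0$. A smooth dyadic partition in $t-t'$ writes $Q$ as one term with $R=R_0$, plus terms with $R=2R_0,4R_0,\dots$ to which (D) applies.

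Choose $\kappa$ so that $(\lambda R_0)^{2\kappa}\lesssim\lambda^\varepsilon$. The first term is then $\lesssim\lambda^{-1+\varepsilon}K^\gamma\prod K_j^{1/2}$. This follows from (C) if $\lambda\ge\lambda_0$, and from (A) otherwise.

For each term, take the geometric mean of its bound with (A) and (B), giving each of these two the weight $8\theta$. If $\theta$ is small in terms of $\varepsilon$, the sum in $R$ converges, and
$$
\Sigma\lesssim\lambda^{-1+2\varepsilon}K^\gamma\sigma^{4\theta}\prod_jK_j^{1/2-2\theta/3}.
$$
Now apply (4), with $p_1\in(2,3)$ chosen so that $1/p_1>\frac12-\frac{2\theta}3$. ∎

## 7. Summation over angles: proof of Proposition 3

Let $2<p<p_1$ and $\lambda\sim\lambda'$. Write $F=a_1a_2$ and $F'=a_3a_4$, with the block projections included in the $a_j$.

*Decomposition.* Take nested dyadic partitions of $S^2$ into caps $\omega$ of size $\sim\Theta$, for $\Theta=1,\frac12,\dots$, with centres $e_\omega$. For $\xi,\eta'$ in the given blocks, put
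$$
G_\omega=\{(\xi,\eta'):\ |\xi\wedge e_\omega|\le C_1\lambda\Theta,\ \ |\hat\eta'\wedge e_\omega|\le C_1\Theta\}.
$$
If $C_1$ is large, $G_\omega$ is everything when $\Theta=1$, and $G_\omega\subset G_{\tilde\omega}$ for the parent $\tilde\omega$ of $\omega$. So for almost every $(\eta,\xi,\eta')$ there is exactly one cap $\omega\ni\hat\eta$ with $(\xi,\eta')\in G_{\tilde\omega}\setminus G_\omega$.

This difference is a disjoint union of two product sets. Since $\xi'=\xi+\eta-\eta'$, we may also restrict $\xi'$ to distance $O(\lambda\Theta)$ from $\mathbb Re_\omega$. After taking closures, we obtain two configurations for each $\omega$. Condition (G3) holds because $(\xi,\eta')\notin G_\omega$ and $|\eta|,|\eta'|\gtrsim\lambda^{-1}$. Any line at angle $O(\Theta)$ from $e_\omega$ can serve as the axis.

Give $\mathbb{RP}^2$ the metric $|x\wedge y|$. It carries finitely many nested dyadic systems such that every ball lies in a cube of comparable size from one of them [HK]. Choose such a cube $\omega^*$ containing the ball of radius $C_2\Theta$ about $e_\omega$, with $C_2$ large. Each cube arises from $O(1)$ caps.

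Call an input *low* if it is a Schrödinger input of level one. We define $a^\omega$ and $d_x$ as follows.

- For a low input, $a^\omega$ is its projection to $\{|\xi\wedge e_\omega|\le C_2\Theta\}$, and $d_x(\xi)=|\xi\wedge x|$.
- For any other input, $a^\omega$ is its projection to the cone over $\omega^*$, and $d_x(\xi)=|\hat\xi\wedge x|$.

Only the $a_j^\omega$ enter the configurations attached to $\omega$. Define
$$
\alpha_\omega(a)=\inf_{x\in\omega^*}\ \sum_{d\lesssim\Theta,\ d\text{ dyadic}}(d/\Theta)^\theta\,\big\|P_{\{d/2<d_x\le d\}}a^\omega\big\|_{V^{p_1}}.
$$
Decompose each input in this way, about its own point $x$. For each quadruple of pieces, apply Proposition 8 with the axis belonging to the smallest $d$. This gives
$$
\Sigma(a_1,\dots,a_4)\lesssim\lambda^{-1+2\varepsilon}K^\gamma\sum_\omega\prod_j\alpha_\omega(a_j),
$$
where the sum runs over caps of all sizes. By Cauchy–Schwarz it remains to prove
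$$
\sum_\omega\alpha_\omega(a_1)^2\alpha_\omega(a_2)^2\lesssim1.\tag{22}
$$
The same proof applies to $a_3,a_4$.

*The case where $a_2$ is low.* Each $x$ lies in $\omega^*$ for $O(1)$ caps of each size. By Young's inequality for sequences,
$$\sum_{\omega:\,x\in\omega^*}\alpha_\omega(a_2)^2\lesssim\|a_2\|_Y^2\le1\qquad\text{for every }x.$$
Also $\alpha_\omega(a_1)^2\lesssim\|a_1^\omega\|_Y^2$. The latter is the value on $\omega^*$ of a finitely additive measure of mass at most one. Integrating the displayed bound against this measure, for finitely many caps at a time, gives (22).

*The remaining case.* It suffices to show $\sum_\omega\alpha_\omega(a)^4\lesssim1$ for an input that is not low and has $\|a\|_{V^p}\le1$. This is in the spirit of the cube summations in refined Strichartz estimates [BV].

Choose $p<p_2<p_1$. Using the constituents $a_n^i$ in (4), define
$$
\mathfrak m(D)=\sum_n2^{-np_2}\sum_i\|P_Da_n^i(0)\|_2^2 .
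$$
This is an absolutely continuous measure of mass $O(1)$, and $\|P_Da\|_{V^{p_1}}\lesssim\mathfrak m(D)^{1/p_1}$. Push it forward to $\mathbb{RP}^2$. By Hölder's inequality, for every $x\in\omega^*$,
$$
\alpha_\omega(a)^{p_1}\lesssim\int_{\omega^*}\big(|x\wedge y|/\Theta\big)^\theta\,d\mathfrak m(y)\lesssim\mathfrak m(\omega^*).
$$
Average the first inequality in $x$ with respect to $\mathfrak m$, and use the second for the remaining power $4-p_1$. With $\beta=2-4/p_1\in(0,1)$, and omitting null cubes, we get
$$
\alpha_\omega(a)^4\lesssim\mathfrak m(\omega^*)^{-\beta}\iint_{\omega^*\times\omega^*}\big(|x\wedge y|/\Theta\big)^\theta\,d\mathfrak m(x)\,d\mathfrak m(y).
$$

Work in one dyadic system at a time, and let $S_{x,y}$ be its smallest cube containing $x$ and $y$. Summing the geometric series in $\Theta$ bounds the total by
$$\iint\mathfrak m(S_{x,y})^{-\beta}\,d\mathfrak m(x)\,d\mathfrak m(y).$$
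The cubes containing $x$ are nested, so $\mathfrak m\{y:\mathfrak m(S_{x,y})\le t\}\le t$. Since $\beta<1$, the integral is $O(1)$.

This proves (22), hence Proposition 3, and completes the proof of Theorem 1. ∎
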